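\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper, hmargin=2.7cm, vmargin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\define}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[Periodic and Weakly Periodic Tilings]{Periodic Tilings by Clusters with Few Prime Factors, and a Cluster in $\Z^3$ with No Weakly Periodic Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be distinct primes. We prove that a translational tile has a fully periodic tiling if it lies in $\Z^3$ and has $p^2$ or $p^3$ points, or if it lies in any $\Z^n$ and has $pq$ points. For every tile of prime-power cardinality in $\Z^3$, a weakly periodic tiling can be replaced by a fully periodic one. We also construct a tile of $\Z^3$ with no weakly periodic tiling, which disproves a conjecture of Khetan in the least possible dimension.
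\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following \cite{Kh}, we call a nonempty finite set $F\subseteq\Z^n$ a \emph{cluster}. A set $T$ is an \emph{$F$-tiling} when the sets $F+t$, $t\in T$, partition $\Z^n$, and $F$ is \emph{exact} when it has a tiling. The periodic tiling conjecture \cite{LW} predicted that every exact cluster has a \emph{fully periodic} tiling, one whose periods form a subgroup of finite index. Bhattacharya \cite{Bh} proved this for $n=2$. Greenfeld and Tao \cite{GT1} showed that every planar tiling is \emph{weakly periodic}: it is a finite disjoint union of sets that each have a nonzero period. They later disproved the periodic tiling conjecture for large $n$ \cite{GT2}, and it has now been disproved for $n=3$ \cite{OA} (see also \cite{DL}).

Positive results survive when $|F|$ has few prime factors. Szegedy \cite{Sz} found fully periodic tilings when $|F|$ is a prime or $4$. Tan and Zhang \cite{TZ1} did so when $|F|$ is $9$ or twice an odd prime. They left open the products of two distinct odd primes, and the squares $p^2$ with $p\ge5$. A criterion with further hypotheses is applied to a cluster of cardinality $205$ in \cite{WW}. For $|F|=p^2$ and $n=3$, Khetan \cite[Theorem 4.1]{Kh} obtained a weakly periodic tiling, and proposed that both restrictions can be dropped.

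\begin{conjecture}[Khetan]\label{conj}
Every exact cluster in $\Z^n$ has a weakly periodic tiling.
\end{conjecture}

The examples in \cite{GT2,OA,DL} do not refute this. They are lifted from groups $\Z^2\times G_0$ with $G_0$ finite, so they have tilings with a nonzero period. We prove the following.
\begin{enumerate}
\item An exact cluster in $\Z^3$ of cardinality $p^2$ or $p^3$ has a \emph{fully} periodic tiling. So does any cluster in $\Z^3$ of prime-power cardinality that has a weakly periodic tiling (Theorem \ref{thm:power}).
\item An exact cluster of cardinality $pq$, with $p\ne q$ primes, has a fully periodic tiling in every dimension. We also characterize these clusters (Theorem \ref{thm:pq}).
\item Conjecture \ref{conj} is false for $n=3$ (Theorem \ref{thm:counter}).
\end{enumerate}
Thus the periodic tiling conjecture holds in $\Z^3$ whenever $|F|$ has at most two prime factors, counted with multiplicity. With no hypothesis on $|F|$, even the weak conclusion of Khetan's theorem fails. We do not settle cardinality $p^2$ for $p\ge5$ and $n\ge4$. For cardinality $p^k$ with $k\ge4$ in $\Z^3$, we leave open the clusters with three or more axes (Definition \ref{def:axis}).

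\subsection{Overview of the Proofs}

A tiling of $\Z^3$ is a sum of functions with one period each. The methods of \cite{Bh,Kh,TZ2} apply when each summand splits further into functions with two periods. For prime-power cardinality this can fail only along directions in which $F$ has a cyclotomic factor, which is a form of the line divisibility found in \cite{Kh}. Along such a direction we replace the tiling by its sums over certain $p$-adic trees. These sums are $\set{0,1}$-valued and do split, so they can be made periodic. A tiling is then rebuilt from them.

For cardinality $pq$, the spectrum of a tiling has a $p$-part and a $q$-part, as in \cite{TZ1}. We ask whether the two parts meet after reduction modulo some prime. If they do, $F$ has an explicit periodic tiling. If they do not, the tiling is a sum of two uncorrelated integer-valued functions, and its variance is too small for that.

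The counterexample starts from the classical cube tiling in which three families of columns are shifted, at positions chosen by three binary sequences. The unshifted cubes lie where the sequences agree. We force this pattern with aperiodic sequences, using the $p$-adic Sudoku of \cite{GT2,GT3}. The cells that express the Sudoku by tiles are modelled on the cyclic encoding of \cite{OA}, also used in \cite{DL}, and we claim no novelty for that device. The new step is to run three such systems in independent directions and make them interlock.

\subsection{Organization of the Paper}

Section \ref{sec:prelim} fixes notation and Section \ref{sec:prep} contains the lemmas for the positive results, which are proved in Section \ref{sec:main}. Section \ref{sec:counter} gives the counterexample. Apart from notation it depends only on the two appendices.

\section{Preliminaries}\label{sec:prelim}

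\subsection{Tilings and Periodicity}

Laurent polynomials act on functions by $(U^vg)(x)=g(x-v)$. We put $\Delta_vg(x)=g(x+v)-g(x)$. A cluster $F$ is identified with $\sum_{a\in F}U^a$, and $F_r$ denotes $\sum_{a\in F}U^{ra}$. A tiling is identified with its indicator $f$, so the tiling equation is $Ff=1$. A \define{Boolean} function has values in $\set{0,1}$.

If $F$ lies in a subgroup of $\Z^n$, then it tiles $\Z^n$ if and only if it tiles that subgroup, and the same holds for fully periodic tilings. We need two known results.

\begin{lemma}[Dilation Lemma \cite{Sz,HK}]\label{lem:dil}
If $f$ is an $F$-tiling and $r\ge1$ is coprime to $|F|$, then $F_rf=1$. Hence $x\mapsto f(x_0+rx)$ is an $F$-tiling for every $x_0$.
\end{lemma}

\begin{theorem}[\cite{Bh}]\label{thm:plane}
Every exact cluster in $\Z^2$ has a fully periodic tiling.
\end{theorem}

\subsection{Periodic Decompositions}

The next facts are standard (compare \cite{KS,GT1}).

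\begin{lemma}\label{lem:dec}
Let $g$ be a bounded function on $\Z^n$.
\begin{enumerate}
\item[(a)] If $\Delta_{v_1}\cdots\Delta_{v_m}g=0$, then $g=\sum g_i$, where $g_i$ is bounded and invariant under $v_i$ and under all periods of $g$.
\item[(b)] If $\gamma_0\ne0$ and $\sum_{j=0}^m\gamma_jg(x-rb_j)=0$ for all $x$ and all positive $r\equiv1\pmod N$, then $\prod_{j\ge1}\Delta_{N(b_j-b_0)}g=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $g_1$ be the average of $g$ along $\Z v_1$ for an invariant mean. Then $g-g_1$ is annihilated by $\Delta_{v_2}\cdots\Delta_{v_m}$, and we use induction.

(b) Differencing in $(x,r)$ along $(Nb_j,N)$ removes the $j$-th term and applies $\Delta_{N(b_j-b_i)}$ to the $i$-th. Do this for each $j\ge1$.
\end{proof}

A function on $\Z^3$ is \define{layered} if it is a finite sum of bounded real functions, each invariant under a subgroup of rank $2$. By merging terms we may assume that these subgroups span distinct planes.

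An \define{$N$-limit} of a finite tuple $\phi$ of bounded functions is a pointwise limit of tuples $\phi(x_0+r\,\cdot)$ with $r\ge1$ and $r\equiv1\pmod N$. This operation preserves periods, and an $N$-limit of an $N$-limit is an $N$-limit.

\section{Preparatory Lemmas}\label{sec:prep}

\subsection{A Combinatorial Lemma}

\begin{definition}
Let $N=p^m$ and $K\subseteq\set{1,\dots,m}$. A nonempty set $A\subseteq\Z/N$ is a \define{$K$-tree} if the following holds for $1\le k\le m$. Within each class modulo $p^{k-1}$ that it meets, $A$ meets all $p$ classes modulo $p^k$ if $k\in K$, and exactly one otherwise.
\end{definition}

Every $K$-tree has $p^{|K|}$ elements, and its translates are $K$-trees. Two of its elements have a difference of $p$-adic valuation $k-1$ for some $k\in K$. If $\omega$ has order $p^k$ with $k\in K$, then $\sum_{a\in A}\omega^a=0$. The exponents of the product $\prod_{k\in K}\Phi_{p^k}$ of cyclotomic polynomials form a $K$-tree.

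\begin{lemma}\label{lem:tree}
Let $\lambda$ assign a nonnegative integer to each $K$-tree. Suppose that $\sum n_A\lambda(A)=0$ for every integer relation $\sum n_A1_A=0$. Then there is $g:\Z/N\to\Z_{\ge0}$ with $\lambda(A)=\sum_{a\in A}g(a)$ for all $A$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Identify each class modulo $p$ with $\Z/p^{m-1}$. If $1\notin K$, each tree lies in one class, and we treat the classes separately.

If $1\in K$, a tree is a union $A_0\cup\dots\cup A_{p-1}$ of arbitrary smaller trees, one in each class. Let $B=B_0\cup\dots\cup B_{p-1}$ minimize $\lambda$, and put
\[
\lambda_i(A_i)=\lambda\bigl((B\setminus B_i)\cup A_i\bigr)-\lambda(B)\ge0 .
\]
The hypothesis gives $\lambda(A)=\lambda(B)+\sum_i\lambda_i(A_i)$. The smaller trees have equal sizes, so the coefficients of any relation among them sum to zero. Hence $\lambda_0+\lambda(B),\lambda_1,\dots,\lambda_{p-1}$ satisfy the hypothesis, and induction applies to each.
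\end{proof}

\subsection{Algebraic Lemmas}

In this subsection $F\subseteq\Z^3$ and $|F|>1$ is a power of $p$.

\begin{definition}\label{def:axis}
For a primitive vector $v$, let $K_v$ be the set of $k\ge1$ such that $\Phi_{p^k}(U^v)$ divides $F$. Put $D_v=\prod_{k\in K_v}\Phi_{p^k}(U^v)$. The direction $\pm v$ is an \define{axis} of $F$ if $K_v\neq\emptyset$.
\end{definition}

These factors are pairwise non-associate irreducibles, so $\prod_{\pm v}D_v$ divides $F$. Evaluating at $U=1$ gives
\begin{equation}\label{eq:count}
\sum_{\pm v}|K_v|\le\log_p|F| .
\end{equation}
Write $F=\sum_jU^{b_j}P_j(U^v)$, where the $b_j$ lie on distinct lines parallel to $v$. Then $k\in K_v$ exactly when $\Phi_{p^k}$ divides every $P_j$.

\begin{lemma}\label{lem:layer}
Let $f=\sum_vf_v$ be an $F$-tiling, where $v$ runs over finitely many pairwise nonparallel primitive vectors and $f_v$ is bounded, real and $Nv$-invariant. Assume $N=p^m>1$ and $K_v\subseteq\set{1,\dots,m}$. Then, for every $K_v$-tree $A$, the function
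\[
h_{v,A}=\sum_{a\in A}U^{av}f_v
\]
is layered. If all the $f_v$ are Boolean, so is $h_{v,A}$.
\end{lemma}
\begin{proof}
Write $f_v=\sum_{\omega^N=1}g_\omega$, where $g_\omega=\frac1N\sum_{a=0}^{N-1}\omega^{-a}U^{av}f_v$ satisfies $U^vg_\omega=\omega g_\omega$. If $\omega$ has order $p^k$ with $k\in K_v$, then $g_\omega$ contributes nothing to $h_{v,A}$. For every other $\omega$, some $P_j(\omega)$ is nonzero.

Let $\partial=\Delta_{v_0}\prod_{v'\ne v}\Delta_{Nv'}$, with $v_0$ not parallel to $v$. For positive $r\equiv1\pmod N$, Lemma \ref{lem:dil} gives $F_r\partial f_v=F_r\partial f=0$. Therefore
\[
\sum_jP_j(\omega)\,(\partial g_\omega)(x-rb_j)=0 .
\]
By Lemma \ref{lem:dec}(b), $g_\omega$ is annihilated by a product of differences in directions not parallel to $v$. Apply Lemma \ref{lem:dec}(a), sum over $\omega$ with weights $\sum_{a\in A}\omega^a$, and take real parts. This shows that $h_{v,A}$ is layered.

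Suppose the $f_v$ are Boolean and $h_{v,A}(x)\ge2$. Then two points in the support of $f_v$ differ by $dv$, where $d$ has valuation $k-1$ and $k\in K_v$. Modulo $X^{p^k}-1$, each $P_j(X)$ is unchanged by multiplication by $X^{p^{k-1}}$. So two points of $F$ differ by $d'v$, with $d'$ also of valuation $k-1$. Choose $r\ge1$ coprime to $p$ with $rd'\equiv d\pmod N$. As $f_v$ is $Nv$-invariant, two points of the tiling differ by $rd'v$. This contradicts $F_rf=1$.
\end{proof}

\subsection{Analytical Lemmas}

The dichotomy in the next lemma is Bhattacharya's \cite{Bh}; see also \cite[Appendix C]{Kh} and \cite{TZ2}. Dilating first removes the equidistributed case that arises in those papers.

\begin{lemma}\label{lem:sep}
Let $h=g+\sum_is_i$ be a Boolean function on $\Z^3$. Suppose the finitely many $s_i$ are bounded, real, and invariant under rank-$2$ subgroups $\Lambda_i$ spanning distinct planes. Suppose $g$ is a finite sum of bounded real functions, each with a period lying in none of these planes. Given $N$, we can pass to an $N$-limit of all these functions and choose $L\ge1$ so that:
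\begin{enumerate}
\item[(a)] each $s_i$ takes finitely many values;
\item[(b)] on each coset of $L\Z^3$ at most one $s_i$ is nonconstant, and if there is one, then $h-s_i$ is constant on that coset.
\end{enumerate}
This can be done for finitely many $h$ at once.
\end{lemma}
\begin{proof}
Fix $i$. For each summand other than $s_i$, choose a period outside the plane of $\Lambda_i$. The product of the corresponding differences annihilates $s_i$ modulo $1$. These periods have a common multiple $v$ of infinite order in $\Z^3/\Lambda_i$, so a power of $\Delta_v$ also annihilates $s_i$ modulo $1$. Hence, on each coset of $\Lambda_i+\Z v$, the function $s_i$ is congruent modulo $1$ to a real polynomial.

Choose a multiple $L$ of $N$ such that all these cosets, for all $i$, are $L\Z^3$-invariant. We may also arrange that all the coefficients lie in $\frac1L\Z+\sum_l\Z\beta_l$, where $1$ and the $\beta_l$ are rationally independent. By Weyl's theorem there is a sequence of $r\equiv1\pmod L$ along which $r^k\beta_l\to0$ modulo $1$, for every $l$ and every $k\ge1$ up to the largest degree. Pass to a limit of the dilates along this sequence. Now each $s_i$ is $L\Z^3$-invariant modulo $1$, which gives (a).

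Put an invariant probability measure on the orbit closure of the tuple. Let $E_i$ denote the limit of averages over growing boxes in $\Lambda_i$. By the ergodic theorem these limits exist almost surely and are conditional expectations. So, almost surely, $h(x)=E_ih(x)$ at every $x$ where $E_ih(x)\in\set{0,1}$. Pass to a tuple with these properties.

The function $E_ih-s_i$ is invariant under $\Lambda_i+\Z v$. So on each coset of $L\Z^3$, the $[0,1]$-valued function $E_ih$ is constant modulo $1$. Either it is constant there, and then so is $s_i$, or it is Boolean there, and then $h-s_i$ is constant.

If $s_i$ and $s_j$ are both nonconstant on a coset, then $h$ is invariant on it under $L\Lambda_i+L\Lambda_j$, which has finite index. The same then holds for every $s_k$. Replacing $L$ by a multiple gives (b). Each step applies equally to several functions $h$.
\end{proof}

The following is a version for systems of the argument in \cite{Bh} and \cite{MSS}.

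\begin{lemma}\label{lem:rep}
Let finitely many Boolean functions $h_\alpha=\sum_is_{\alpha i}$ satisfy the conclusion of Lemma \ref{lem:sep}. Suppose they solve finitely many equations $\sum_\alpha P_\alpha h_\alpha=\text{constant}$, with Laurent polynomials $P_\alpha$. Then these equations have a fully periodic Boolean solution.
\end{lemma}
\begin{proof}
We may use the same subgroups $\Lambda_i$ for all $\alpha$. For each equation, the functions $\sigma_i=\sum_\alpha P_\alpha s_{\alpha i}$ have constant sum. Averaging over $\Lambda_i$ shows that $\sigma_i$ is fully periodic. Enlarge $L$ so that every $\sigma_i$ is $L\Z^3$-invariant.

Fix $i$ and put $s=(s_{\alpha i})_\alpha$. Choose an integer form $w$ vanishing on $\Lambda_i$, a vector $v\in L\Z^3$ with $w(v)>0$, and a large $W$. By the pigeonhole principle there are $t<t'$ such that $s(\cdot+tv)$ and $s(\cdot+t'v)$ agree on the slab $0\le w\le W$. So some $(t'-t)v$-invariant function $s'$ agrees with $s(\cdot+tv)$ on $0\le w\le(t'-t)w(v)+W$. It is fully periodic, and on every slab of width $W$ it agrees with an $L\Z^3$-translate of $s$.

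Replace $s$ by $s'$ for every $i$. No $\sigma_i$ changes, so the equations still hold. No $s_{\alpha i}$ acquires a new value on any coset of $L\Z^3$, so by (b) the sums remain Boolean.
\end{proof}

\section{The Periodicity Results}\label{sec:main}

\subsection{Main Theorems}

\begin{theorem}\label{thm:power}
Let $F\subseteq\Z^3$ be an exact cluster of cardinality $p^k$, where $p$ is prime and $k\ge1$. Then $F$ has a fully periodic tiling in each of the following cases.
\begin{enumerate}
\item $F$ has a weakly periodic tiling.
\item $F$ has at most two axes.
\item $k\le3$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $F\subseteq\Z^n$ have cardinality $pq$. Partition $F$ into $q$ blocks of size $p$, and let $H$ be generated by the differences within blocks. A \define{$p$-splitting} is such a partition with a homomorphism $\chi:H\to\Z/p$ such that $\chi(a-b)\ne0$ for distinct $a,b$ in one block. It is \define{balanced} if the blocks are the fibres on $F$ of a homomorphism $\theta:\Z^n\to\Z/q$.
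\end{definition}

\begin{theorem}\label{thm:pq}
Let $p\ne q$ be primes. Every exact cluster in $\Z^n$ of cardinality $pq$ has a fully periodic tiling. If $|F|=pq$, $0\in F$ and $F$ generates $\Z^n$, then $F$ is exact if and only if it has a balanced $p$-splitting or a balanced $q$-splitting.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:power}}

\subsubsection{Case 1: There is a weakly periodic tiling}
Merge the pieces with parallel periods. This gives a tiling $f=\sum_vf_v$, where $f_v$ is Boolean and invariant under a multiple of the primitive vector $v$. Dilate by a suitable integer coprime to $p$. We may then assume that $f_v$ is $Nv$-invariant for one large power $N$ of $p$.

By Lemma \ref{lem:layer} the functions $h_{v,A}$ are Boolean and layered. Apply Lemma \ref{lem:sep} to them, passing to the same $N$-limit of the $f_v$. The sum $f$ remains a tiling. The formula defining $h_{v,A}$ remains true, because the dilation factors are $1$ modulo $N$. Let $A_v$ be the tree of exponents of $D_v$. Then
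\begin{equation}\label{eq:system}
U^vh_{v,A}=h_{v,A+1},\qquad\sum_An_Ah_{v,A}=0,\qquad\sum_v(F/D_v)\,h_{v,A_v}=1,
\end{equation}
where $(n_A)$ runs over a basis of the integer relations among the $K_v$-trees. Lemma \ref{lem:rep} gives a fully periodic Boolean solution $h'_{v,A}$.

For each $v$ write $\Z^3=G_v\oplus\Z v$. For $x\in G_v$, Lemma \ref{lem:tree} gives $g_x:\Z/N\to\Z_{\ge0}$ whose tree sums are the numbers $h'_{v,A}(x)$. Choose $g_x$ to depend only on these numbers, and put $f'_v(x-av)=g_x(a)$. Then $f'_v$ is fully periodic. The identity $\sum_{a\in A}U^{av}f'_v=h'_{v,A}$ holds on $G_v$, and hence everywhere by the first equation in \eqref{eq:system}. The last equation now reads $F\sum_vf'_v=1$. As $\sum_vf'_v$ has nonnegative integer values, it is a fully periodic tiling.

\subsubsection{Case 2: There are at most two axes}
Let $f$ be a tiling. Apply Lemmas \ref{lem:dil} and \ref{lem:dec} to $f-1/|F|$. This writes $f$ as a finite sum of bounded functions with nonzero periods. After a dilation we have a decomposition $f=\sum f_v$ as in Lemma \ref{lem:layer}. If $v$ is not an axis, its trees are singletons, so $f_v$ is layered.

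Choose independent $v_1,v_2$ whose directions include the axes. Then $f=g_1+g_2+\sum_is_i$, where $g_j$ is invariant under a multiple of $v_j$ and $s_i$ under a rank-$2$ group $\Lambda_i$. Absorb into $g_j$ every $s_i$ whose plane contains $v_j$. Apply Lemma \ref{lem:sep} with $N=p$, taking $L$ so that $g_j$ is $Lv_j$-invariant.

On a coset of $L\Z^3$ where some $s_i$ is nonconstant, $f$ is $L\Lambda_i$-invariant. On any other coset, $f(x+aLv_1+bLv_2)$ has the form $\phi_x(a)+\psi_x(b)$. This takes at most two values, so $\phi_x$ or $\psi_x$ is constant. That part of the tiling therefore splits into an $Lv_1$-invariant set and an $Lv_2$-invariant set. Thus $f$ is weakly periodic and Case 1 applies.

\subsubsection{Case 3: $k\le3$}
By \eqref{eq:count} and Case 2, we may assume that $k=3$ and $F=DP$, where $D=\Phi_p(U^{u_1})\Phi_p(U^{u_2})\Phi_p(U^{u_3})$ and $P(1)=1$.

If the $u_i$ are independent, $D$ is a box in the lattice they generate. It has a fully periodic tiling $f'$, and $Ff'=P(1)=1$. If the $u_i$ lie in a plane, $D$ divides every slice of $F$ parallel to that plane. A nonempty slice then has at least $p^3$ points. So $F$ is planar, and Theorem \ref{thm:plane} applies. \qed

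\subsection{Proof of Theorem \ref{thm:pq}}

We may assume that $0\in F$ and $F$ generates $\Z^n$. Given a balanced $p$-splitting, extend $e^{2\pi i\chi/p}$ to a character $\tilde\chi$ of $\Z^n$ of finite order. Then
\[
T=\set{x:\ \theta(x)=0,\ 0\le\arg\tilde\chi(x)<2\pi/p}
\]
is a fully periodic tiling. Indeed, in the condition $x-a\in T$, the first requirement selects the block of $a$ and the second selects one point in it.

Conversely, let $F$ be exact. For a $p$-splitting $\sigma$, let $Z_\sigma$ be the set of characters of $\Z^n$ that extend $e^{2\pi i\chi/p}$. Let $I_\sigma$ be the ideal of integer Laurent polynomials vanishing on $Z_\sigma$. Let $Z_p$ be the union of the finitely many $Z_\sigma$, and $I_p$ the intersection of the $I_\sigma$ (the whole ring if there are none). Define $Z_q$ and $I_q$ likewise.

\subsubsection{Case 1: $I_p+I_q$ lies in a maximal ideal $\mathfrak m$}
By symmetry we may assume that the residue field does not have characteristic $q$. Being prime, $\mathfrak m$ contains $I_\sigma$ and $I_{\sigma'}$ for some $p$-splitting $\sigma=(H,\chi)$ and $q$-splitting $\sigma'=(H',\chi')$. Let $\psi(x)$ be the residue of $U^x$.

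The homomorphism $\psi$ is trivial on $\ker\chi$ and $\ker\chi'$. So $\psi^p$ is constant on the blocks of $\sigma$, and $\psi=\omega^{\chi'}$ on $H'$ with $\omega^q=1$. Each block of $\sigma'$, viewed as a polynomial, lies in $I_{\sigma'}$. Hence $1+\omega+\dots+\omega^{q-1}=0$, and $\omega\ne1$.

It follows that $\psi^p(F)$ is invariant under multiplication by $\omega^p$, which has order $q$. This set contains $1$ and has at most $q$ elements. So $\psi^p$ takes the $q$ distinct values of $\langle\omega\rangle$ on the $q$ blocks of $\sigma$. As $F$ generates $\Z^n$, the splitting $\sigma$ is balanced.

\subsubsection{Case 2: $1=P+P'$ with $P\in I_q$ and $P'\in I_p$}
We derive a contradiction. Put an invariant probability measure on the space of tilings, so that $f$ is a stationary random tiling. Let $\nu$ be the spectral measure of $f-1/pq$. By Lemma \ref{lem:dil}, $\nu$-almost every character $\psi$ satisfies $\sum_{a\in F}\psi(a)^r=0$ for all positive $r\equiv1\pmod{pq}$.

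As in \cite{TZ1}, group the points of $F$ by the value of $\psi^{pq}$. By the Vandermonde determinant, $\psi$ sums to zero on each group. A vanishing sum of $pq$-th roots of unity is a union of regular $p$-gons and $q$-gons \cite[Theorem 3.3]{LL}. In nonnegative integers, $ap+bq=pq$ forces $a=0$ or $b=0$. Hence $\nu$ is carried by $Z_p\cup Z_q$.

The integer-valued variables $(Pf)(0)$ and $(P'f)(0)$ have sum $f(0)$ and covariance $\int P\overline{P'}\,d\nu=0$. Their means are multiples of $1/pq$ and are not both integers. An integer-valued variable with mean $t$ has variance at least $\set{t}(1-\set{t})$. So one of the two has variance at least $\frac1{pq}(1-\frac1{pq})$. This is the whole variance of $f(0)$, so the other is constant.

By symmetry, say $(P'f)(0)$ is constant. Since $P'=1$ on $Z_q$, we get $\nu(Z_q)=0$. The polynomial $F_q$ vanishes on $Z_p$, so $F_qf=1$ almost surely. But $F_qf\equiv F^qf=(pq)^{q-1}\equiv0\pmod q$. \qed

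\section{A Cluster with No Weakly Periodic Tiling}\label{sec:counter}

\subsection{Main Theorem}

\begin{theorem}\label{thm:counter}
There is an exact cluster in $\Z^3$ none of whose tilings is weakly periodic.
\end{theorem}

By Lemma \ref{lem:stack}, it suffices to find finitely many clusters in a group $G\cong\Z^3$ that have a common tiling but no weakly periodic one. We work with Laurent polynomials with nonnegative integer coefficients. Any such polynomial that has a tiling is a cluster. We write $[\,\cdot\,]$ for the indicator of a statement, and $\Z_p$ for the $p$-adic integers.

\subsection{Tests}

Take a finite set of \define{registers} $i$, each with a modulus $N_i\ge2$ and a vector $u_i\in G$. A \define{configuration} is a family of maps $c_i:G\to\Z/N_i$ with
\[
c_i(x+u_{i'})=c_i(x)+[i=i'] .
\]
A \define{test} on a set $S$ of registers is a finite list of pairs $(v_\nu,\epsilon_\nu)\in G\times\prod_{i\in S}\Z/N_i$. A configuration passes it if, for every $x$, the map $\nu\mapsto c_S(x+v_\nu)+\epsilon_\nu$ is a bijection onto $\prod_{i\in S}\Z/N_i$. Put $V_i=\sum_{a=0}^{N_i-1}U^{au_i}$ and $V^S=\prod_{i\notin S}V_i$.

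\begin{lemma}\label{lem:tests}
Take finitely many tests and finitely many requirements of the form ``$c_i$ is $v$-invariant''. The zero sets of the configurations satisfying them are the common tilings of a finite family of polynomials. These polynomials are supported in the group generated by the $u_i$, the $v_\nu$ and the vectors $v$.
\end{lemma}
\begin{proof}
Include $V^\emptyset$ in the family. For a $V^\emptyset$-tiling $T$, write $x=t+\sum c_i(x)u_i$ with $t\in T$ and $0\le c_i(x)<N_i$. Then $[c_S=0]=V^S1_T$. In particular $\set{c_i=0}$ is a $V_i$-tiling, so $c_i(x+u_i)=c_i(x)+1$ modulo $N_i$.

The set $T$ is a tiling by $(V_i-1+U^v)V^{\set i}$ exactly when $c_i$ is $v$-invariant. Include these polynomials for the required invariances, and also for $v=u_{i'}$ with $i'\ne i$. Then $c$ is a configuration. Conversely, every configuration is recovered from its zero set in this way.

A configuration passes a test exactly when the value $0$ is attained once for every $x$, since shifts by the $u_i$ account for the other values. This is the tiling equation for $V^S\sum_\nu U^{-v_\nu-\sum_i\epsilon_{\nu i}u_i}$.
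\end{proof}

Let $J$ be a cyclically ordered set of registers, with successor $i\mapsto i^+$. For $d,\epsilon\in\prod_{i\in J}\Z/N_i$ put
\[
E_d(\epsilon)_i=\epsilon_i+d_i\,[\epsilon_{i^+}=0].
\]

\begin{lemma}\label{lem:cycle}
\begin{enumerate}
\item[(a)] If $\emptyset\ne I\subseteq J$, then $\epsilon$ is determined by the $\epsilon_i$ with $i\in I$ and the $E_d(\epsilon)_i$ with $i\notin I$.
\item[(b)] For nontrivial characters $\eta_i$, we have $\sum_\epsilon\prod_i\eta_i(E_d(\epsilon)_i)=\prod_i(\eta_i(d_i)-1)$.
\item[(c)] Suppose $c_i$ is $v_{i'}$-invariant for all distinct $i,i'\in J$. Then a test expresses the following: for every $x$, some $i\in J$ has $c_i(x+v_i)=c_i(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), solve backwards around the cycle. For (b), expand
\[
\prod_i\eta_i(\epsilon_i)\bigl(1+[\epsilon_{i^+}=0](\eta_i(d_i)-1)\bigr).
\]
A term that omits the indicator of some variable sums to zero over that variable.

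For (c), use the pairs $(\sum_i[\epsilon_{i^+}=0]v_i,\ \epsilon)$. The map to be tested is $c_J(x)+E_d$, where $d_i=\Delta_{v_i}c_i(x)$. If some $d_i$ is zero, it is a bijection by (a). Otherwise $E_d(0)=E_d(d)$.
\end{proof}

\subsection{Notation}

From now on $j,k,l\in\set{1,2,3}$ are read modulo $3$. The digit function $\tau_p$, the alphabet $\Sigma_p$ and legal words are defined in Appendix \ref{app:sudoku}.

A \define{cell} consists of an integer $q$ called its period, one or two cycles of registers, and one further register called its \define{helper}. In each cycle one register is the \define{background} and the others are \define{labels}. We use the following cells.
\begin{itemize}
\item Eight \define{clocks} $S_1,S_2,S_3,A_1,A_2,A_3,B,B'$, with periods $7,11,13,17,19,23,29,31$. A clock $K$ has two cycles with one label each, written $K{:}0$ and $K{:}1$. Let $p_k$ be the period of $S_k$.
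\item For $j\ne k$ and $0\le n<p_k^2$, a \define{symbol cell} $(j,k,n)$ of period $1$. It has one cycle, whose labels are indexed by $\Sigma_{p_k}$.
\end{itemize}
There are also three registers $\omega_1,\omega_2,\omega_3$ that lie in no cell. The register $\omega_j$ and those of the cells $(j,k,n)$ are \define{private} to $j$.

The labels, the backgrounds and the $\omega_j$ receive distinct prime moduli greater than $31$. Each cell then receives a new, sufficiently large prime $r$, and its helper has modulus $R=qr$. Put $N_i'=N_i$, except that $N_i'=r$ for the helpers of $S_1,S_2,S_3$. Let $Q=\prod_iN_iN_i'$, and let $\wh m$ denote the largest divisor of $Q$ coprime to $m$. Define
\[
G=\set{(\xi_1,\xi_2,\xi_3,z)\in\Z^4:\ \xi_1+\xi_2+\xi_3=Qz}.
\]
Any two of the $\xi_k$, together with $z$, are coordinates on $G$. Let $e_j\in G$ have $\xi_j=Q$, $z=1$ and its other entries zero. The three vectors $e_j$ are independent, but they are congruent modulo $QG$.

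\define{System $j$} consists of the clock registers and the registers private to $j$, with $u_i=(Q/N_i)e_j$. Let $M_j$ be the product of the $N_i^2$ over the registers private to $j$, and put $\Gamma_j=M_{j+1}M_{j+2}G$.

Each cell has a form $\lambda$ and a vector $h\in G$ with $\lambda(h)=1$ and $z(h)=0$. Take $\lambda=\xi_k$ for $S_k$, and $\lambda=\xi_1$ for the other clocks. For $(j,k,n)$, with $l$ the third index, take $\lambda=\xi_l$, put $w=\xi_k+n\xi_l$, and choose $h$ with $w(h)=0$. The \define{input} of a cell is the homomorphism
\[
y=\lambda+z\bmod R,\qquad\text{except that } y=\lambda+p_kz\bmod R\text{ for }S_k .
\]
The \define{phase} of a clock $K$ is $K(x)=y(x)\bmod q$.

In system $j$, give each cell the vector $\kappa=\wh r\,e_j$. It changes that cell's input by a unit modulo $r$, and fixes all phases and all other inputs. A label $i$ is \define{active} at $x$ if $c_i$ is nonconstant on $x+\Z\kappa$. For a clock $K\in\set{A_j,B,B'}$ of period $q$, put $v_K=\wh q\,e_j$. This vector changes the phase of $K$ and no other phase.

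\subsection{The Model Configuration}

We define $c_i^*=\zeta_i+t_i$, where
\[
\zeta_i=(Q/N_iN_i')^{-1}\lfloor z/N_i'\rfloor\bmod N_i .
\]
The $\zeta_i$ form a configuration in each system. The functions $t_i$ below are invariant under all the vectors $u_{i'}$ of their system, so $c^*$ is a configuration as well.

A \define{layout} of a cell is a partition of $\Z/R$ into blocks. Each block is identified with $\prod_{i\in I}\Z/N_i$, where $I$ contains one register from each cycle. Given a layout, consider the block containing $y(x)$. For a label or background $i$, let $t_i(x)$ be the $i$-th coordinate of $y(x)$ if $i\in I$, and $0$ otherwise. For the helper, let $t_i(x)$ be the point of that block with coordinates $(\lambda(x)\bmod N_{i'})_{i'\in I}$.

For a clock $K$, fix a layout in which the blocks using $K{:}\epsilon$ lie in the class $\epsilon$ modulo $q$. To find one, let $a_\epsilon,b_\epsilon$ be the moduli of the label and background in cycle $\epsilon$. Write
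\[
R=Xa_0b_1+X'b_0a_1+X''b_0b_1,\qquad0\le X<b_0,\quad0\le X'<b_1 .
\]
For large $r$, the blocks of the first two kinds fit in their classes.

For a symbol cell and each symbol, fix a layout using only that label and the background. This is possible for large $r$. At a point $x$ where $(A_j,A_{j+1},A_{j+2})=(1,0,0)$, the cell $(j,k,n)$ uses the layout of the symbol
\[
\bigl(w(x)\bmod p_k,\ \tau_{p_k}(w(x))\bigr).
\]
Elsewhere it uses the layout of a fixed default symbol. Thus, in $c^*$, a label can be active only where it equals the current symbol or phase.

Finally, define the pairwise disjoint sets
\[
H_j=\set{x\in G:\ \tau_{p_{j+1}}(\xi_{j+1}(x))=1,\ \tau_{p_{j+2}}(\xi_{j+2}(x))\ne1}.
\]
Put $t_{\omega_j}=\lfloor\xi_{j+1}/Q\rfloor$ at the points where $A_{j+1}=A_{j+2}=0$ and
\[
\text{either}\quad A_j=1,\ B\ne0,\qquad\text{or}\quad B=B'=0,\ x\in H_j .
\]
Put $t_{\omega_j}=0$ elsewhere.

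\subsection{The Requirements}

We impose three kinds of requirement on system $j$. All the vectors used lie in $\Gamma_j$, and $c^*$ satisfies every requirement.

\subsubsection{Invariances}
Each $c_i$ must be invariant under those periods of $c_i^*$ that lie in $\Gamma_j$. Finitely many generators suffice. Let $M$ be the largest divisor of $Q$ coprime to the eight clock periods. We record two consequences for $v\in MG$.
\begin{itemize}
\item[(I1)] The labels of a clock $K$ are $v$-invariant if $K(v)=0$.
\item[(I2)] The labels of a symbol cell are $v$-invariant if $w(v)=0$ and $A_l(v)=0$ for all $l$.
\end{itemize}
Also, all clock registers are $QG$-invariant. Each label is invariant under the $\kappa$ of every other cell, and $c_{\omega_j}$ is invariant under every $\kappa$.

\subsubsection{Activation}
Each cell must pass the test, on all its registers, with pairs
\[
\Bigl(\bigl(m\wh R+\textstyle\sum_i\mu_i\wh{N_i}\bigr)h,\ \ (E_{\mathbf1}(\mu),0)\Bigr),\qquad0\le m<R,\quad0\le\mu_i<N_i .
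\]
Here $i$ runs over the labels and backgrounds, $E_{\mathbf1}$ acts cycle by cycle with all $d_i=1$, and the last entry belongs to the helper.

To see that $c^*$ passes, note that these shifts fix $z$ and the layout. The helper's value reveals the block and the $\mu_i$ with $i\in I$. The registers outside $I$ reveal $E_{\mathbf1}(\mu)_i$, so Lemma \ref{lem:cycle}(a) gives $\mu$. The registers in $I$ then reveal the input, and hence $m$. So the tested map is injective, and therefore bijective.

\begin{lemma}\label{lem:active}
Under these requirements, every symbol cell has an active label at every point, and every clock label is active at some point of $MG$.
\end{lemma}
\begin{proof}
Fix $x$ and a cycle $J$. The functions $c_i$, $i\in J$, are invariant under the vectors $\wh{N_{i'}}h$ in the test. Sum a character that is nontrivial exactly on the registers of $J$ over the tested bijection. By Lemma \ref{lem:cycle}(b),
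\[
\sum_{m=0}^{R-1}\prod_{i\in J}\eta_i\bigl(c_i(x+m\wh Rh)\bigr)=0 .
\]
By linearity this holds for all functions $\eta_i$ of mean zero.

Suppose every label in $J$ omits a value on these $R$ points. For each label choose $\eta_i$ equal to $1$ on the values taken. For the background $b$ choose $\eta_b(t)=[t=0]-1/N_b$. We get $R/N_b\in\Z$, which is false. So some label in $J$ takes all its values, and there are more than $q$ of them.

Write $m\wh Rh=m_1\wh qh+m_2\kappa+v$ with $0\le m_1<q$ and $y(v)=0$. Then $v\in\wh RG\subseteq\Gamma_j$, and $w(v)=0$ in the case of a symbol cell. So $v$ is a period of the label. The label is therefore active at one of the $q$ points $x+m_1\wh qh$. For a symbol cell this point is $x$. For a clock, take $x=0$.
\end{proof}

\subsubsection{Rules}
A \define{condition} is a set of labels from distinct cells. It holds at $x$ if all of them are active there. Let $\mathrm{On}=\set{A_j{:}1,\ A_{j+1}{:}0,\ A_{j+2}{:}0}$. We forbid the following conditions at every point, for each $k\ne j$.
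\begin{itemize}
\item[(R1)] On, with labels of the cells $(j,k,n)$, $0\le n<p_k^2$, that form an illegal word.
\item[(R2)] On, with $S_k{:}\epsilon$ and a label $(\gamma,s)$ of $(j,k,0)$ such that $\gamma\ne\epsilon$.
\end{itemize}
A pair of labels $(\gamma,s)$ of $(j,j+1,0)$ and $(\gamma',s')$ of $(j,j+2,0)$ is \define{hot} if $s=1$ and $s'\neq1$, and \define{cold} otherwise. In each row below, we require $c_{\omega_j}(x+v)=c_{\omega_j}(x)$ wherever the condition holds. The vector $b$ runs over a basis of $G$.
\[
\begin{array}{lll}
&\text{condition}&v\\ \hline
\text{(R3)}&A_{j+1}{:}0,\ A_{j+2}{:}0,\ B{:}0,\ B'{:}0\quad&v_{A_j}\\
\text{(R4)}&\mathrm{On},\ B'{:}0,\ \text{a hot pair}&v_B\\
\text{(R5)}&\mathrm{On},\ B{:}0,\ \text{a cold pair}&v_{B'}\\
\text{(R6)}&\mathrm{On},\ B{:}1&Qb-\xi_{j+1}(b)\,u_{\omega_j}\\
\text{(R7)}&\mathrm{On},\ B{:}0,\ B'{:}1&Qb
\end{array}
\]
In each row the labels of the condition are $v$-invariant.

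Each rule is expressed by Lemma \ref{lem:cycle}(c), using the vector $\kappa$ for each label and, in (R3)--(R7), the vector $v$ for $\omega_j$. Indeed, suppose the condition holds at $x$. Independent shifts along the vectors $\kappa$ then reach a point where every label changes under its own $\kappa$. These shifts do not alter $\Delta_vc_{\omega_j}$. Conversely, an inactive label does not change under its $\kappa$.

The model satisfies (R2) because $S_k=\xi_k\bmod p_k$, and (R1) because its words are legal. In the model, $t_{\omega_j}$ equals $\lfloor\xi_{j+1}/Q\rfloor1_{H_j}$ along the lines in (R3). It equals $\lfloor\xi_{j+1}/Q\rfloor$ along those in (R4) and (R6), and $0$ along those in (R5) and (R7). So these rules hold too.

\subsection{Proof of Theorem \ref{thm:counter}}

Let $\mathcal F_j$ be the family that Lemma \ref{lem:tests} gives for system $j$. Its members are supported in $\Gamma_j$. Let $W_j$ be the product of the $V_i$ over the registers private to $j$. Our clusters are
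\begin{equation}\label{eq:tiles}
P\,W_{j+1}W_{j+2},\qquad P\in\mathcal F_j,\quad j=1,2,3 .
\end{equation}

\subsubsection{There is a common tiling}
Let $\chi$ indicate the common zero set of the clock registers in $c^*$. Let $g_j$ indicate that of the registers private to $j$. Define $\bar g_j$ like $g_j$, but with the default symbols and $t_{\omega_j}=0$ everywhere. Then $\bar g_j$ is $M_jG$-invariant, and $W_jg_j=W_j\bar g_j=1$.

Put $d_j=g_j-\bar g_j$. On its support we have $A_{j+1}=A_{j+2}=0$, and either $A_j=1$ or $x\in H_j$. So the three supports are disjoint. Hence $f=\chi g_1g_2g_3$ satisfies
\[
f=\chi g_j\,\bar g_{j+1}\bar g_{j+2}+d_{j+1}\,\chi\bar g_j\bar g_{j+2}+d_{j+2}\,\chi\bar g_j\bar g_{j+1}.
\]
The shifts in $W_l$ fix $\chi$ and the two functions $\bar g_k$ with $k\ne l$. So $W_{j+1}$ annihilates the second term and $W_{j+2}$ the third. The shifts in $P\in\mathcal F_j$ fix $\bar g_{j+1}\bar g_{j+2}$, and $P(\chi g_j)=1$. Thus
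\[
PW_{j+1}W_{j+2}f=W_{j+1}W_{j+2}(\bar g_{j+1}\bar g_{j+2})=1 .
\]

\subsubsection{Reading an arbitrary common tiling}
Let $T$ be a common tiling of \eqref{eq:tiles}. Then $W_{j+1}W_{j+2}1_T$ is a common tiling of $\mathcal F_j$, so it comes from a configuration $c^j$ satisfying the requirements. Define $Y$ by $1_Y=W_1W_2W_31_T$. For each $j$, this is the zero set of the clock registers of $c^j$. It is $QG$-invariant, and the $e_j$ agree modulo $QG$. So the clock registers and their activity do not depend on $j$.

By Lemma \ref{lem:active}, (I1) and the Chinese remainder theorem, some $x_0\in MG$ has $K{:}0$ active for all eight clocks $K$. Fix $j$, and choose $x_1\in x_0+\Z v_{A_j}$ with $A_j{:}1$ active. Put $Q'=Q/(p_1p_2p_3)$. The condition On holds throughout $x_1+Q'G$.

Fix $k\ne j$. By (I2), the set of active labels of $(j,k,n)$ at $x_1+Q'x$ depends only on $w(x)$. Choose one for each value of $w$, and call it $(\gamma_n,s_n)(w)$. By (R1), every word $n\mapsto(\gamma_n,s_n)(\xi_k+n\xi_l)$ is legal. Since $p_k\nmid Q'$, the label $S_k{:}1$ is active somewhere on $x_1+Q'G$. So (R2) gives $\gamma_0(0)=0$ and $\gamma_0\not\equiv0$.

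Lemma \ref{lem:sudoku} now applies. At $x_1+Qx$, the chosen label of $(j,k,0)$ has second entry
\[
s_0\bigl(p_1p_2p_3\,\xi_k(x)\bigr)=\tau_{p_k}\bigl(\alpha(\xi_k(x)-m)\bigr)\qquad\text{if }\xi_k(x)\ne m,
\]
for some $\alpha\in\Z_{p_k}^\times$ and $m\in\Z_{p_k}$.

Choose $x_2\in x_1+\Z v_B$ with $B{:}1$ active, and $x_3\in x_1+\Z v_{B'}$ with $B'{:}1$ active. By (R3), $c^j_{\omega_j}$ takes the same value at $x_0+Qx$ and $x_1+Qx$. By (R4) and (R5), this is its value at $x_2+Qx$ if the chosen pair is hot, and at $x_3+Qx$ if it is cold. By (R6) and (R7) there are constants $\theta_j,\theta_j'$ with
\begin{equation}\label{eq:wire}
c^j_{\omega_j}(x_0+Qx)=\begin{cases}\theta_j'+\xi_{j+1}(x)&\text{if }\phi_j(x)=1,\\ \theta_j&\text{if }\phi_j(x)=0.\end{cases}
\end{equation}
Here $\phi_j=a_{j+1}(\xi_{j+1})\,b_{j+2}(\xi_{j+2})$, where $a_k$ and $b_k$ are Boolean and have the form
\begin{equation}\label{eq:ab}
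a_k(t)=[\tau_{p_k}(\alpha_k(t-m_k))=1],\qquad b_k(t)=[\tau_{p_k}(\alpha'_k(t-m'_k))\ne1]
\end{equation}
for $t\ne m_k,m_k'$, with units $\alpha_k,\alpha_k'$.

We make two changes of origin. First, consider $x_0-\sum_ic^j_i(x_0)u_i$, the sum being over the clock registers. This point lies in $Y$, its class modulo $QG$ does not depend on $j$, and the shift preserves $c^j_{\omega_j}$. So \eqref{eq:wire} holds, with new constants in \eqref{eq:wire} and \eqref{eq:ab}, for some $x_0\in Y$. Second, put $L=N_{\omega_1}N_{\omega_2}N_{\omega_3}$. Restrict $x$ to a coset of $LG$ on which $\theta'_j+\xi_{j+1}\ne\theta_j$ for all $j$. We obtain a point $o\in Y$ and new functions of the form \eqref{eq:ab} such that
\begin{equation}\label{eq:final}
c^j_{\omega_j}(o+QLx)=\theta_j\iff\phi_j(x)=0\qquad(x\in G).
\end{equation}

\subsubsection{The three systems interlock}
For $J\subseteq\set{1,2,3}$, let $Y_J$ be the set of points of $Y$ where $c^j_{\omega_j}=\theta_j$ for all $j\in J$. Each $x\in Y$ is uniquely a point of $T$ plus one exponent from each of $W_1,W_2,W_3$. The digits of the exponent from $W_j$ are the values at $x$ of the private registers of $c^j$. Hence $Y_J$ is a finite union of translates of $T$.

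For $J=\set{j,j+1}$ it also follows that $V_{\omega_j}V_{\omega_{j+1}}1_{Y_J}=1_Y$, because $Y$ is invariant under $u_{\omega_j}$ and $u_{\omega_{j+1}}$. Differencing along these two vectors gives $\Delta_{Qe_j}\Delta_{Qe_{j+1}}1_{Y_J}=0$. By \eqref{eq:final}, the operator $\Delta_{e_j}\Delta_{e_{j+1}}$ annihilates $(1-\phi_j)(1-\phi_{j+1})$. That is,
\[
(\Delta_Qa_{j+1})(\xi_{j+1})\cdot(a_{j+2}b_{j+2})(\xi_{j+2})\cdot(\Delta_Qb_j)(\xi_j)=0\quad\text{on }G .
\]

The map $(\xi_1,\xi_2,\xi_3)$ has dense image in $\Z_{p_1}\times\Z_{p_2}\times\Z_{p_3}$, by the Chinese remainder theorem. The first and third factors are each nonzero on some open set. So $a_kb_k=0$ on $\Z_{p_k}\setminus\set{m_k,m_k'}$ for every $k$. On this set both functions are locally constant, with Haar integrals $1/(p_k-1)$ and $1-1/(p_k-1)$. Therefore $b_k=1-a_k$ there.

\subsubsection{There is no weakly periodic common tiling}
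Suppose $T$ is weakly periodic. By \eqref{eq:final}, applied to $Y_{\set{1,2,3}}$, the set
\[
X=\set{x\in G:\ \phi_1(x)=\phi_2(x)=\phi_3(x)=0}
\]
is a union of lines $x+\Z v$, with $v$ in a finite set $\mathcal V$ of nonzero vectors.

Choose $x\in G$ such that $\xi_k(x)\ne m_k,m'_k$ and $a_k(\xi_k(x))=1$ for every $k$. Take each $\xi_k(x)$ so close to $m_k$ that
\[
\xi_k(x)-m_k\in\xi_k(v)\Z_{p_k}\qquad\text{whenever }v\in\mathcal V\text{ and }\xi_k(v)\ne0 .
\]
All the $b_k(\xi_k(x))$ vanish, so $x\in X$.

Given $v\in\mathcal V$, pick $k$ with $\xi_k(v)\ne0$. As $t$ runs over $\Z_{p_k}$, the value $\xi_k(x)+t\xi_k(v)$ fills a ball about $m_k$. So $b_k$ equals $1$ at this value for a nonempty open set of $t$. Choose an integer $t$ in that set which is close to $0$ in $\Z_{p_{k-1}}$. Then $a_{k-1}(\xi_{k-1}(x+tv))=1$, so $\phi_{k+1}(x+tv)=1$. Thus $x$ lies on none of the lines, a contradiction. \qed

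\appendix

\section{A $p$-adic Sudoku}\label{app:sudoku}

This is a variant of the puzzle of Greenfeld and Tao \cite{GT2,GT3}. Let $p\ge7$ be prime. For nonzero $m\in\Z_p$, let $\tau(m)=\tau_p(m)\in\F_p^\times$ be its lowest nonzero digit, and put $\tau(0)=1$. Let $\Sigma_p=\F_p\times\F_p^\times$. A word $(\gamma_n,s_n)_{0\le n<p^2}$ over $\Sigma_p$ is \define{legal} if:
\begin{enumerate}
\item[(a)] $\gamma_n$ is an affine function of $n$;
\item[(b)] $s_n=\gamma_n$ whenever $\gamma_n\ne0$;
\item[(c)] there are integers $\alpha,\beta$, not both divisible by $p$, with $s_n=\tau(\alpha+\beta n)$ whenever $p^2\nmid\alpha+\beta n$.
\end{enumerate}
For integers $x,y$, the word $((x+ny)\bmod p,\ \tau(x+ny))$ is legal. For (c), divide $(x,y)$ by the largest possible power of $p$, or take $(\alpha,\beta)=(1,0)$ if $x=y=0$.

\begin{lemma}\label{lem:sudoku}
Let $(\gamma_n,s_n):\Z\to\Sigma_p$ be such that $n\mapsto(\gamma_n,s_n)(x+ny)$ is legal for all $x,y\in\Z$. Suppose $\gamma_0(0)=0$ and $\gamma_0\not\equiv0$. Then there are $B\in\Z_p^\times$ and $C\in p\Z_p$ with $s_0(m)=\tau(B(m+C))$ for all $m\ne-C$.
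\end{lemma}
\begin{proof}
By (a), $n\gamma_1(x')-(n-1)\gamma_0(x)$ depends only on $nx'-(n-1)x$. Hence
\[
(n-1)\Delta_n\gamma_0(x)=n\Delta_{n-1}\gamma_1(x')\qquad\text{for all }x,x'.
\]
The cases $n=2,3$ show that $\gamma_0$ and $\gamma_1$ are affine with the same slope. So $\gamma_n(m)=B(m+An)$ for integers $A,B$ with $p\nmid B$.

Call an array $s$ \emph{normal} if its words along all lines satisfy (c), and $s_n(m)=m\bmod p$ whenever $p\nmid m$. By (b), the array $B^{-1}s_n(m-An)$ is normal. We claim that if $s$ is normal, then $s_n(p(m-A_1n-C_1))$ is normal for some integers $A_1,C_1$. Iterating the claim proves the lemma, with $C=pC_1+p^2C_2+\cdots$.

Put $s'_n(m)=s_n(pm)$. Its words satisfy (c). Fix $0\le n_0<p$ and a line $\ell(i)=m+iy$ with $p\nmid y$. Apply (c) to $s$ along $n\mapsto pm+(n-n_0)y$. Normality forces $\alpha+\beta n\equiv(n-n_0)y\pmod p$. Evaluating at $n=n_0+pi$, for $0\le i<p$, gives $\delta(\ell)\in\F_p$ with
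\[
s'_{n_0+pi}(\ell(i))=\ell(i)+\delta(\ell)\qquad\text{whenever the right side is nonzero in }\F_p .
\]

Let $\ell,\ell'$ be two such lines with different slopes modulo $p$, and let $\delta,\delta'$ be their constants. Choose $0\le i\le p-2$ such that $\ell(i)$ and $\ell'(i+1)$ are distinct modulo $p$ and avoid $-\delta$ and $-\delta'$. This excludes at most five values of $i$. The line through these two points has its constant in
\[
\set{\delta,-\ell(i)}\cap\set{\delta',-\ell'(i+1)}.
\]
So $\delta=\delta'$, and $\delta(\ell)$ is independent of $\ell$. Thus $s'_n(m)=m+\delta_n$ whenever this is nonzero, where $\delta_n$ depends only on $n$ modulo $p$.

It remains to show that $\delta_n$ is affine in $n$. Choose $m$ such that $m+\delta_n=0$ for at most one residue $n$. By (c) on the constant line $m$, the function $\delta_n$ agrees with an affine function $\lambda(n)$ outside at most two residues. Suppose $\delta_{n_1}\ne\lambda(n_1)$, and choose $c\not\equiv0,\ \lambda(n_1)-\delta_{n_1}$. The word of $s'$ along $n\mapsto c-\lambda(n)$ equals $c$ on at least $p-2$ residues, so by (c) it is constant. But its value at $n_1$ is $c+\delta_{n_1}-\lambda(n_1)\ne c$. Hence $\delta_n=A_1n+C_1$, which proves the claim.
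\end{proof}

\section{Combining Several Clusters}

The idea of the next lemma is that of \cite[Theorem 3.1]{GT2}. We need a form that stays in $\Z^3$ and respects weak periodicity.

\begin{lemma}\label{lem:stack}
Suppose the clusters $F_1,\dots,F_m\subseteq\Z^3$ have a common tiling but no weakly periodic one. Then some exact cluster in $\Z^3$ has no weakly periodic tiling.
\end{lemma}
\begin{proof}
For large $L$ there is a complete residue system $E_1\sqcup\dots\sqcup E_m$ modulo $L\Z^3$ such that each $E_i-E_i$ contains all integer points of $(-L,L)^3$. To see this, give each class, independently and uniformly, an index $i$ and a representative in $[-L,2L)^3$. For nonzero $h\in(-L,L)^3$, there are at least $L^3/3$ pairs $\set{x,x+h}$ with $x\in[0,L)^3$ that are disjoint modulo $L$. Each lies in $E_i$ with probability $(27m)^{-2}$, independently. A union bound over $h$ and $i$ gives the claim.

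Put $F=\bigcup_i\set{La+e:\ a\in F_i,\ e\in E_i}$. If $T_0$ is a common tiling, then $LT_0$ is an $F$-tiling. The $F_i$ have a common size $n$, and $|F|=L^3n$.

Let $T$ be any $F$-tiling, and put $\rho(t)=\lfloor t/L\rfloor$ coordinatewise. Suppose $\rho(t)+a=\rho(t')+a'$ with $t,t'\in T$ and $a,a'\in F_i$. Then $t+La-t'-La'\in E_i-E_i$. So $F+t$ meets $F+t'$, and $t=t'$. Hence $\rho(T)$ has density $1/n$, and $F_i1_{\rho(T)}\le1$ for every $i$. Equality therefore holds for all $i$ outside a set of density zero, and so on arbitrarily large cubes. Some limit of translates of $\rho(T)$ is thus a common tiling.

If $T$ were weakly periodic, then $\rho(T)$ would be too. Taking the limit piece by piece, so would this common tiling, contrary to hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bh} S.~Bhattacharya. Periodicity and decidability of tilings of $\Z^2$. \emph{Amer. J. Math.}, 142(1):255--266, 2020.

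\bibitem{DL} E.~D. Demaine and S.~Langerman. Tiling 3D space by (translates of) a single polycube is undecidable. \emph{arXiv 2610.12392}, 2026.

\bibitem{GT1} R.~Greenfeld and T.~Tao. The structure of translational tilings in $\Z^d$. \emph{Discrete Anal.}, Paper No. 16, 2021.

\bibitem{GT2} R.~Greenfeld and T.~Tao. A counterexample to the periodic tiling conjecture. \emph{Ann. of Math. (2)}, 200(1):301--363, 2024.

\bibitem{GT3} R.~Greenfeld and T.~Tao. Undecidability of translational monotilings. \emph{arXiv 2309.09504}, 2023.

\bibitem{HK} P.~Horak and D.~Kim. Algebraic method in tilings. \emph{arXiv 1603.00051}, 2016.

\bibitem{KS} J.~Kari and M.~Szabados. An algebraic geometric approach to Nivat's conjecture. \emph{Inform. and Comput.}, 271:104481, 2020.

\bibitem{Kh} A.~Khetan. A periodicity result for tilings of $\Z^3$ by clusters of prime-squared cardinality. \emph{arXiv 2109.14179}, 2021.

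\bibitem{LW} J.~C. Lagarias and Y.~Wang. Tiling the line with translates of one tile. \emph{Invent. Math.}, 124:341--365, 1996.

\bibitem{LL} T.~Y. Lam and K.~H. Leung. On vanishing sums of roots of unity. \emph{J. Algebra}, 224(1):91--109, 2000.

\bibitem{MSS} T.~Meyerovitch, S.~Sanadhya and Y.~Solomon. Periodicity of joint co-tiles in $\Z^d$. \emph{arXiv 2301.11255}, 2023.

\bibitem{OA} OpenAI. A translational tile with no fully periodic tiling in dimension three. Preprint, github.com/openai/math, September 2026.

\bibitem{Sz} M.~Szegedy. Algorithms to tile the infinite grid with finite clusters. \emph{Foundations of Computer Science}, 1998.

\bibitem{TZ1} H.~Tan and Y.~Zhang. Periodic tilings of cardinality twice a prime or nine in arbitrary dimension. \emph{arXiv 2609.26576}, 2026.

\bibitem{TZ2} H.~Tan and Y.~Zhang. Periodic joint co-tiles of independent tiles. \emph{arXiv 2610.00099}, 2026.

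\bibitem{WW} L.~Wang and R.~Wang. Obstructions to coloring arithmetic graphs. \emph{arXiv 2609.15081}, 2026.

\end{thebibliography}

\end{document}
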